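\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\h}{\mathsf{h}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cp}{{\supset}}
\newcommand{\cu}{{\subset}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[The stable range of the tail of Khovanov homology]{Khovanov homology of an $N$-colored B-adequate link coincides with its tail below degree $2N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Rozansky \cite{Ro14b} proved that Khovanov homology of an $N$-colored B-adequate link is stable in its lowest $N$ homological degrees, and C.~R.~S.~Lee \cite{Le18} proved that for a B-inadequate diagram the corresponding groups vanish. We replace $N$ by $2N$ in the first statement and by $N^2$ in the second, and we show that both new bounds are optimal.
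\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations and basic facts}

\subsection{Diagrams and tangles}
Link diagrams lie on the sphere and carry the blackboard framing. Our conventions are those of \cite{Ro14b}, whose statements we cite by their arXiv numbers. If the overpassing strand of a crossing runs from the lower left to the upper right, then the \emph{B-splicing} replaces the crossing by two horizontal arcs, and the \emph{A-splicing} by two vertical arcs. A \emph{state} is a choice of a splicing at every crossing. The state without A-splicings is the \emph{B-state}, and its circles are the \emph{B-circles}. At each crossing a segment, called a \emph{strut}, joins the two arcs of the B-splicing.

A diagram $D$ is \emph{B-adequate} if no strut has both ends on one B-circle, and \emph{B-inadequate} otherwise. It is \emph{A-adequate} if its mirror image is B-adequate, and \emph{adequate} if it is both. A link has one of these three properties if some diagram of it does. We write $\chi$ for the number of crossings of $D$ and $\kappa$ for the number of its B-circles. The crossings cut $D$ into \emph{edges}; a component without crossings is a single edge.

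Tangles are drawn horizontally and composed from left to right. Strands are numbered from the top, and $S\otimes T$ is $S$ placed above $T$. The braid generator $\sigma_a$ is the crossing described above, placed on the strands $a$ and $a+1$, so its B-splicing is the identity. The cap $\cp_a$ joins these two strands, the cup $\cu_a$ creates them, and $e_a=\cp_a\cu_a$. The half twist on $n$ strands, written as a product of $\binom n2$ generators $\sigma_a$, is $\Delta_n$. We denote by $X_{a,b}$ the product of $ab$ generators in which the lower $b$ strands pass over the upper $a$ strands.

The rotations by $\pi$ about the horizontal and the vertical axis of the page are called \emph{flips}. They exchange top with bottom and left with right respectively, and they take B-splicings to B-splicings. Every local relation below remains true after a flip.

\subsection{Khovanov complexes}
We work over $\ZZ$ in Bar-Natan's category of dotted cobordisms \cite{BN05}, with two dots on a sheet equal to zero. Complexes have a bi-degree $(i,j)$, whose components are increased by the functors $\h$ and $\q$. The differential has bi-degree $(-1,1)$. Up to signs and shifts, $i$ is the usual homological degree and $i+j$ is the usual quantum degree. We use one symbol for a diagram and for its complex, which is defined by
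\begin{equation}\label{eq:bracket}
\text{crossing}=\bigl[\,\h\,(\text{A-splicing})\longrightarrow(\text{B-splicing})\,\bigr],\qquad \bigcirc\cong\q^{-1}\oplus\q .
\end{equation}
Square brackets denote a cone with all shifts displayed. This is the bracket of \cite{Ro14b} multiplied by $\h^{1/2}$ for each crossing. The third Reidemeister move is a homotopy equivalence. If a second Reidemeister move takes $T$ to a diagram $T'$ with two fewer crossings, then $T\simeq\h T'$. For the first move,
\begin{equation}\label{eq:R1}
\sigma_a\cp_a\simeq\h\q\,\cp_a,\qquad \sigma_a^{-1}\cp_a\simeq\q^{-1}\cp_a .
\end{equation}

\subsection{The categorified Jones--Wenzl projector}
We need the following properties of the projector $P_n$ on $n$ strands \cite{CK12,Ro14a}.
\begin{itemize}
\item[(P1)] The identity braid $1$ is a subcomplex of $P_n$. The quotient $P_n/1$ consists of shifted crossingless matchings other than the identity, finitely many in each degree $i\ge1$ and none in degrees $i\le 0$.
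\item[(P2)] $P_n\cp_a\simeq0$ and $\cu_aP_n\simeq0$.
\item[(P3)] There are maps $\Delta_n^{2m}\to P_n$ whose cones are homotopy equivalent to complexes supported in degrees $i\ge 2m(n-1)$.
\item[(P4)] Up to homotopy, $P_n$ is invariant under flips, absorbs a projector $P_k$, $k\le n$, attached to $k$ of its adjacent strands, and slides over and under other strands.
\end{itemize}
By \eqref{eq:bracket} and (P2),
\begin{equation}\label{eq:twist}
P_n\sigma_a\simeq P_n,\qquad P_n\sigma_a^{-1}\simeq\h P_n .
\end{equation}
A \emph{decorated} diagram is one that may contain projectors. Its B-state is formed after replacing them by identity braids.

\subsection{Colored homology}
For $N\geq1$ let $D_N$ be the $N$-cable of $D$ with a projector $P_N$ on every edge. By (P4) we may regard each of its crossings as a copy of
\[
\XX=(P_N\otimes P_N)\,X_{N,N}\,(P_N\otimes P_N)\simeq(P_N\otimes P_N)\,X_{N,N}.
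\]
The \emph{shifted homology} is $\tH(D_N)=H(\q^{N\kappa}D_N)$. For a B-adequate diagram it depends only on the link \cite[\S2.1]{Ro14b}. It is supported in even degrees $i+j$, and its Euler characteristic is the shifted colored Jones polynomial:
\begin{equation}\label{eq:euler}
\widetilde J_N(q):=\sum_{i,j}(-1)^jq^{i+j}\rk\tH_{i,j}(D_N)=(-1)^{N\kappa}q^{\frac12N^2\chi+N\kappa}J_{N,D}(q).
\end{equation}

Let $U$ be the crossingless unknot. We use the following result, translated into our gradings.

\begin{theorem}[Hogancamp {\cite[\S1.2, \S1.4]{Ho19}}]\label{thm:hog}
The endomorphism complex of $P_n$ has homology $\tH(U_n)$. It is homotopy equivalent to
\[
\ZZ[u_1,\dots,u_n]/(u_1^2)\otimes\Lambda[\xi_2,\dots,\xi_n],\qquad \deg u_k=(2k-2,2),\quad\deg\xi_k=(2k-1,3),
\]
with a differential that satisfies $du_k=0$ and $d\xi_k\in2u_1u_k+\ZZ[u_2,\dots,u_{k-1}]$.
\end{theorem}

In this complex the part $j=1$ is zero, and the parts $j=2$ and $j=3$ are spanned by the $u_k$ and by the $\xi_k$. The differential is injective on the latter. Hence
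\begin{equation}\label{eq:unknot}
\tH_{\bullet,1}(U_n)=\tH_{\bullet,3}(U_n)=0,\qquad
\tH_{i,2}(U_n)=\begin{cases}\ZZ,& i=0,2,\dots,2n-2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Homological order}
For a complex $C$ of abelian groups, $\ord C$ is the least $i$ with $H_{i,\bullet}(C)\ne0$, or $\infty$ if $C$ is acyclic. Four elementary remarks will be used throughout.
\begin{itemize}
\item[(O1)] A decorated link diagram has order at least $0$.
\item[(O2)] Splicing some crossings in all possible ways, or expanding a projector into its terms, gives an increasing exhaustive filtration by subcomplexes. The order of the whole is at least the minimum of the orders of the resulting shifted diagrams.
\item[(O3)] A map whose cone has order at least $d+1$ is an isomorphism on $H_{i,\bullet}$ for $i\le d-1$.
\item[(O4)] By (P3), in any fixed finite range of $i$ the homology of a decorated link diagram is unchanged if some of its projectors are replaced by sufficiently high powers of the full twist. This replacement preserves the B-state.
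\end{itemize}

\section{Results}

\subsection{Overview}
\subsubsection{The stable range}
Rozansky \cite[Theorem 2.2]{Ro14b} constructed maps $\tH(D_N)\to\tH(D_{N+1})$ which are isomorphisms for $i\le N-1$. Their direct limit is the \emph{tail homology} $H^\infty$. Our main theorem doubles this range.

\begin{theorem}\label{thm:main}
For every B-adequate diagram $D$ and every $N\ge1$ there is a degree preserving map
\[
f_N\colon\tH(D_N)\longrightarrow\tH(D_{N+1})
\]
which is an isomorphism on $\tH_{i,j}$ whenever $i\le2N-1$ or $i+j\le2N$. In these degrees $\tH_{i,j}(D_N)\cong H^\infty_{i,j}$.
\end{theorem}

Since $i+j$ is even, the next values to consider are $i=2N$ and $i+j=2N+2$. Both fail, for every $N$.

\begin{theorem}\label{thm:sharp}
Let $N\ge1$. For the unknot, $\rk\tH_{2N,2}(U_N)<\rk\tH_{2N,2}(U_{N+1})$. For the closure $D$ of the braid $\sigma_1^2\sigma_2^2$, $\rk\tH_{2N,2}(D_N)>\rk\tH_{2N,2}(D_{N+1})$. Thus in bi-degree $(2N,2)$ the map $f_N$ need be neither surjective nor injective.
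\end{theorem}

\subsubsection{A bound on degrees and the tail of the Jones polynomial}
The lower bounds on $j$ in \cite[Theorem 2.1]{Ro14b} decrease linearly with $i$. They can be replaced by a constant.

\begin{theorem}\label{thm:jbound}
If $D$ is B-adequate, then $\tH_{0,0}(D_N)=\ZZ$, and all other groups $\tH_{i,j}(D_N)$ with $j\le0$ vanish.
\end{theorem}

For $N=1$ the vanishing at $j<0$ is due to Ng \cite{Ng05} and K\'alm\'an \cite{Ka08}. The range $i+j\le 2N$ in Theorem~\ref{thm:main} rests on Theorem~\ref{thm:jbound}, and taking Euler characteristics in that range gives the following.

\begin{corollary}\label{cor:jones}
If $D$ is B-adequate and $J_\infty(q)$ is the Euler characteristic of $H^\infty$, then $\widetilde J_N(q)=J_\infty(q)+O(q^{2N+2})$.
\end{corollary}

As a statement about polynomials this is Armond's theorem \cite{Ar13}; see also Garoufalidis and L\^e \cite{GL15} for alternating links. What is new is that the homology accounts for the whole of Armond's range. The error term obtained from homology in \cite[Theorem 2.5]{Ro14b} is $O(q^{(N-\chi)/2})$.

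\subsubsection{Inadequate diagrams}
Lee \cite{Le18} proved Rozansky's conjecture that the tail homology of a B-inadequate diagram is trivial. Equivalently, $\tH_{i,\bullet}(D_N)=0$ for $i\le N-1$. The true range is quadratic.

\begin{theorem}\label{thm:inad}
If $D$ is B-inadequate, then $\tH_{i,\bullet}(D_N)=0$ for $i\le N^2-1$. For the B-inadequate diagram of the unknot with one crossing, $\tH_{N^2,\bullet}(D_N)\ne0$.
\end{theorem}

The \emph{Jones diameter} $jd_K$ of a knot $K$ is the largest cluster point of the sequence $2N^{-2}\operatorname{span}_qJ_{N,D}$, where $D$ is any diagram of $K$. Let $c(K)$ be the crossing number.

\begin{corollary}\label{cor:diam}
If $D$ is B-inadequate, then the lowest power of $q$ in $\widetilde J_N$ is at least $N^2-O(N)$. Consequently $jd_K\le2c(K)-2$ for a knot which is not adequate, and $jd_K\le2c(K)-4$ for a knot which is neither A-adequate nor B-adequate.
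\end{corollary}

Kalfagianni and Lee \cite{KL23} proved a quadratic gap with a positive coefficient depending on $D$, and deduced that $jd_K<2c(K)$ for non-adequate knots. Corollary~\ref{cor:diam} makes the coefficient universal.

\subsection{Discussion}
The construction of $f_N$ is Rozansky's, and it goes back to Armond's argument for polynomials: one splits a single line off the cable along each B-circle, detaches it from the projectors, and removes it. Our only change is to keep the line on one side of the cable. We do not need to compare the resulting maps with those of \cite{Ro14b}, because in each degree both direct limits are $\tH_{i,j}(D_N)$ for large $N$. Willis \cite{Wi18} lifted Rozansky's maps to Khovanov spectra, using Rozansky's range for general links and finding a sharper one for the unknot. For the unknot, the range $2N-1$ is also suggested by the degrees in Theorem~\ref{thm:hog}.

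The improvement comes from the detaching step. Its correction terms contain both a cap and a cup, and the estimate of \cite{Ro14b} gains $\h^N$ from only one of them. Usually each of them gives such a factor by a local calculation. The exception occurs when a B-circle has struts on both sides. Then the B-state of the correction term winds in a spiral, and the missing factor comes from a global count of A-splicings (Lemma~\ref{lem:count}). The same count proves Theorem~\ref{thm:inad}.

Our bounds are optimal as statements about all diagrams; we do not determine the exact range for each individual link. We also do not prove the conjecture of \cite[\S2.3]{Ro14b} on a tri-graded homology describing the higher corrections, nor that $f_N$ is independent of the diagram. Theorem~\ref{thm:inad} does not locate the actual lowest homology of a B-inadequate link. For general knots Lee and van der Veen \cite{LV18} showed that even the first coefficient of the colored Jones polynomial may grow with $N$.

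\section{Four tools}

We pull caps through braids, remove a loop from a projector, count the A-splicings needed to produce a given matching, and bound the homology of fronts. The first two tools are variants of calculations in \cite[\S3, \S6]{Ro14b}.

\subsection{Pulling a cap through a braid}
Moving a crossing around a cap is a planar isotopy, $\sigma_{a+1}^{\pm1}\cp_a=\sigma_a^{\mp1}\cp_{a+1}$. By iteration,
\begin{equation}\label{eq:slide}
\sigma_n^{\pm1}\cdots\sigma_2^{\pm1}\,\cp_1=\sigma_1^{\mp1}\cdots\sigma_{n-1}^{\mp1}\,\cp_n .
\end{equation}
Let $\beta=\sigma_N\cdots\sigma_1$, a braid on $N+1$ strands. Both in $\beta$ and in $\beta^{-1}$ a single line passes \emph{over} an $N$-cable, upwards in $\beta$ and downwards in $\beta^{-1}$.

\begin{lemma}\label{lem:caps}
There are homotopy equivalences
\begin{align}
(P_N\otimes1)\,\beta\,\cp_1&\simeq\h^N\q\,(P_N\otimes1)\,\cp_N,\label{eq:capA}\\
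\cu_1\,\beta^{-1}(P_N\otimes1)&\simeq\q^{-1}\,\cu_N\,(P_N\otimes1),\label{eq:capB}\\
(P_{N+1}\otimes1_N)(1\otimes\XX)\,\cp_1&\simeq\h^NL,\qquad L:=(P_{N+1}\otimes P_N)\,\cp_{N+1}\,X_{N,N-1},\label{eq:capC}
\end{align}
and, for $0\le k\le N$,
\begin{equation}\label{eq:capD}
\XX\,\cp_N\cp_{N-1}\cdots\cp_{k+1}\simeq\h^{N^2-k^2}\q^{N-k}\,(P_N\otimes P_N)\,\cp_N\cp_{N-1}\cdots\cp_{k+1}\,\Delta_{2k}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:capA} the crossing $\sigma_1$ is a kink and gives $\h\q$. By \eqref{eq:slide} the other crossings become $\sigma_1^{-1}\cdots\sigma_{N-1}^{-1}$, and $P_N$ absorbs them with the shift $\h^{N-1}$. In \eqref{eq:capB} the kink $\sigma_1^{-1}$ gives $\q^{-1}$. The other crossings become $\sigma_{N-1}\cdots\sigma_1$ and are absorbed without a shift.

For \eqref{eq:capC}, move all projectors to the left and write
\[
1\otimes X_{N,N}=\sigma_{N+1}\cdots\sigma_2\,(1_2\otimes X_{N,N-1}).
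\]
The last factor commutes with the cap. By \eqref{eq:slide}, $\sigma_{N+1}\cdots\sigma_2\,\cp_1=\sigma_1^{-1}\cdots\sigma_N^{-1}\,\cp_{N+1}$, and $P_{N+1}$ absorbs these $N$ crossings with the shift $\h^N$.

Finally, $\Delta_{2N}=(\Delta_N\otimes\Delta_N)X_{N,N}$, so $\XX\simeq(P_N\otimes P_N)\Delta_{2N}$ by \eqref{eq:twist}. The braid $\Delta_{2n}$ is $\Delta_{2n-1}$ with its middle strand doubled, followed by $\sigma_n$. A cap $\cp_n$ is pulled through it by one first and $2n-2$ second Reidemeister moves, so $\Delta_{2n}\cp_n\simeq\h^{2n-1}\q\,\cp_n\Delta_{2n-2}$. Applying this for $n=N,\dots,k+1$ gives \eqref{eq:capD}.
\end{proof}

\subsection{Removing a loop from a projector}
Let $\Tr$ denote the closure of the top strand of a tangle by an arc drawn above the tangle. The next lemma gains one degree over \cite[Proposition 4.6]{Ro14b}.

\begin{lemma}\label{lem:loop}
There is a map $\q^{-1}P_N\to\Tr P_{N+1}$ which, inside any decorated link diagram, induces an isomorphism on $H_{i,\bullet}$ for $i\le2N-1$.
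\end{lemma}

\begin{proof}
Put $Q=1\otimes P_N$ and $\lambda=\sigma_1\cdots\sigma_N\,\sigma_N\cdots\sigma_1$. Sliding the projector gives $Q\lambda\simeq\lambda Q\simeq Q\lambda Q$. By \eqref{eq:capA} and its top-bottom flip,
\begin{equation}\label{eq:lambda}
Q\lambda\,\cp_1\simeq\h^{2N}\q^2\,Q\,\cp_1 .
\end{equation}
Consider the inclusion $Q\lambda Q\hookrightarrow Q\lambda P_{N+1}Q\simeq P_{N+1}$. Its quotient is filtered by the complexes $\h^a\q^b\,Q\lambda\mu Q$, where $a\ge1$ and $\mu$ is a matching other than the identity. By (P2) such a complex is contractible unless $\mu=e_1$, and in that case it is $\h^{a+2N}\q^{b+2}Qe_1Q$ by \eqref{eq:lambda}. So inside any decorated link diagram the map $\Tr(Q\lambda)\to\Tr P_{N+1}$ has a cone of order at least $2N+1$, and it is an isomorphism for $i\le 2N-1$.

Write $\lambda=\lambda'\sigma_1$ and splice the last crossing. The B-splicing gives $\Tr(Q\lambda')\simeq\q^{-1}P_N$: the first crossing of $\lambda'$ is now a kink, and $P_N$ absorbs the others. By \eqref{eq:R1} and \eqref{eq:lambda} we have $Q\lambda'\cp_1\simeq\h^{2N-1}\q\,Q\cp_1$, so the A-splicing gives $\h\Tr(Q\lambda'e_1)\simeq\h^{2N}\q P_N$. Hence
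\[
\Tr(Q\lambda)\simeq\bigl[\,\h^{2N}\q P_N\longrightarrow\q^{-1}P_N\,\bigr].
\]
The arrow is a closed endomorphism of $P_N$ of bi-degree $(2N-1,3)$. It is null-homotopic by Theorem~\ref{thm:hog} and \eqref{eq:unknot}. The cone is therefore a direct sum, and the summand $\h^{2N}\q P_N$ contributes no homology in degrees $i\le2N-1$. The required map is the inclusion of the summand $\q^{-1}P_N$ followed by $\Tr(Q\lambda)\to\Tr P_{N+1}$.
\end{proof}

\subsection{Counting A-splicings}
Let $T$ be a tangle diagram in a disc, without projectors. The arcs of its B-state cut the disc into \emph{regions}; closed circles are ignored here. In some of the regions $\Omega$, mark two points on the boundary of the disc. For a crossingless matching $\mu$ of the endpoints of $T$, let $n_\Omega(\mu)$ be the number of arcs of $\mu$ which separate the two marked points of $\Omega$.

\begin{lemma}\label{lem:count}
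If a state of $T$ has $d$ A-splicings and its arcs form the matching $\mu$, then $2d\ge\sum_\Omega n_\Omega(\mu)$.
\end{lemma}

\begin{proof}
The state is obtained from the B-state by surgery along $d$ disjoint struts. Each of them lies in a single region; let $d_\Omega$ of them lie in $\Omega$. The marked points of $\Omega$ can be joined by a path in $\Omega$ that misses the B-state and is transverse to these struts. Choose such a path with the fewest intersections with them. It meets each strut at most once, since otherwise the part between its first and last intersection with that strut could be replaced by a path running alongside the strut. After the surgery the path meets the state in at most $2d_\Omega$ points. It must meet every arc which separates its ends, so $2d_\Omega\ge n_\Omega(\mu)$. Now sum over $\Omega$.
\end{proof}

\subsection{Fronts}
A \emph{front} is a link diagram written as a word in cups, caps and the generators $\sigma_a$, without their inverses. Up to a mirror image, it is a Legendrian front with smoothed cusps. Part (a) of the next lemma is Ng's bound \cite{Ng05}. We prove it again because part (b) needs the same induction.

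\begin{lemma}\label{lem:front}
Let $F$ be a front with $n$ cups.
\begin{itemize}
\item[(a)] $H_{i,j}(F)=0$ for $j<-n$.
\item[(b)] If $F$ is B-adequate and has $n$ B-circles, then $H_{0,-n}(F)=\ZZ$ and $H_{i,-n}(F)=0$ for $i\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be an initial subword of $F$ with $m$ cups, and let $\nu_M$ be the pairing of its endpoints defined by its B-state. For each crossingless matching $\nu$ closing $M$ on the right, we prove by induction on the length of $M$:
\begin{itemize}
\item[(a$'$)] $H(M\nu)$ vanishes for $j<-m$;
\item[(b$'$)] under the hypothesis of (b), $H_{\bullet,-m}(M\nu)$ is $\ZZ$ in degree $i=0$ if $\nu=\nu_M$, and is zero otherwise.
\end{itemize}
Both claims hold for the empty word, and for $M=F$ they are the lemma. Let $M'$ be $M$ followed by the next letter.

Suppose $M'=M\cp_a$. Then $M'\nu=M(\cp_a\nu)$, which gives (a$'$). Under the hypothesis of (b), each B-circle contains exactly one cup. Hence a cap cannot join two different arcs of the B-state of $M$, and $\nu_M$ pairs $a$ with $a+1$. So $\cp_a\nu=\nu_M$ exactly when $\nu=\nu_{M'}$, which gives (b$'$).

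Suppose $M'=M\cu_a$. If $\nu$ pairs $a$ with $a+1$, then $\nu=\cp_a\nu'$ and $M'\nu\cong(\q^{-1}\oplus\q)M\nu'$. Here $\nu=\nu_{M'}$ exactly when $\nu'=\nu_M$, and both claims follow. Otherwise $\nu\ne\nu_{M'}$, and $M'\nu=M\nu'$ for some matching $\nu'$, so there is no homology for $j\le-m-1$.

Suppose $M'=M\sigma_a$. Then $\nu_{M'}=\nu_M$, and under the hypothesis of (b) adequacy says that $\nu_M$ does not pair $a$ with $a+1$. If $\nu$ pairs these points, then $M'\nu\simeq\h\q\,M\nu$ has no homology for $j\le-m$, as required. Otherwise $\nu'=e_a\nu$ is a matching without circles which pairs $a$ with $a+1$, and \eqref{eq:bracket} gives an exact sequence
\[
H_{i,j-1}(M\nu')\to H_{i,j}(M\nu)\to H_{i,j}(M'\nu)\to H_{i-1,j}(M\nu').
\]
This proves (a$'$). For (b$'$), take $j=-m$. The first group vanishes by (a$'$), and the last one by (b$'$), because $\nu'\ne\nu_M$. So the middle map is an isomorphism.
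\end{proof}

\section{The morphism $f_N$}

In this section $D$ is B-adequate.

\subsection{General setup}
For a set $\cS$ of B-circles, let $D_{N,\cS}$ be the following modification of $D_N$. On every edge of every circle $c\in\cS$ we replace $P_N$ by $P_{N+1}$. At every crossing on $c$ we join the two additional endpoints by a single line, which passes the crossing on the side of $c$ opposite to the strut. Thus $D_{N,\varnothing}=D_N$. If $\cS$ consists of all B-circles, then each crossing of $D_{N,\cS}$ has the form
\[
X^{B}=(P_{N+1}\otimes P_{N+1})\,(1\otimes X_{N,N}\otimes1)\,(P_{N+1}\otimes P_{N+1}).
\]
Rozansky's single strand splicing \cite[Theorem 3.4]{Ro14b}, in our normalization, says that
\[
(P_{N+1}\otimes P_{N+1})\,X_{N+1,N+1}\,(P_{N+1}\otimes P_{N+1})\simeq\bigl[\,\h^{2N+1}X^A\longrightarrow X^B\,\bigr]
\]
for a certain decorated diagram $X^A$. Its proof uses only \eqref{eq:bracket}, \eqref{eq:twist} and Reidemeister moves, so it is valid over $\ZZ$. Applying it to the crossings one at a time and using (O1) and (O3), we get a map
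\begin{equation}\label{eq:stepI}
D_{N,\{\text{all B-circles}\}}\longrightarrow D_{N+1}
\end{equation}
which is an isomorphism on $H_{i,\bullet}$ for $i\le2N-1$. It remains to add the circles one by one.

\begin{proposition}\label{prop:circle}
For $c\notin\cS$ there is a map $\q^{-1}D_{N,\cS}\to D_{N,\cS\cup\{c\}}$ which is an isomorphism on $H_{i,\bullet}$ for $i\le2N-1$.
\end{proposition}

\subsection{Detaching the line}
Orient $c$ and draw it from left to right. By adequacy, $c$ passes each crossing at most once. Call a crossing on $c$ \emph{lower} or \emph{upper} according to the side on which its strut is attached, and put
\[
V^-=1\otimes\XX\quad\text{at a lower crossing},\qquad V^+=\XX\otimes1\quad\text{at an upper crossing}.
\]
Each of these tangles has $N+1$ endpoints along $c$ on the left and on the right, numbered $1,\dots,N+1$ from the top. Its other endpoints belong to a neighboring B-circle. In this section a braid, cap, cup or projector written next to $V^\pm$ acts on the strands along $c$ only. Define
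\[
W^-=V^-,\qquad W^+=\h^{-N}\beta^{-1}V^+\beta .
\]
In both tangles the single line enters and leaves in position $1$. In $W^+$ it passes twice over an $N$-cable. By (P4), $W^\pm\simeq(1\otimes P_N)W^\pm(1\otimes P_N)$. The braids in $W^+$ can be removed next to a projector, a cup or a cap. Indeed, by \eqref{eq:twist}, \eqref{eq:capA} and \eqref{eq:capB},
\begin{equation}\label{eq:rules}
\begin{aligned}
P_{N+1}\,\h^{-N}\beta^{-1}V^+&\simeq P_{N+1}V^+,&\qquad V^+\beta\,P_{N+1}&\simeq V^+P_{N+1},\\
\cu_1\,\h^{-N}\beta^{-1}V^+&\simeq\h^{-N}\q^{-1}\,\cu_NV^+,&\qquad V^+\beta\,\cp_1&\simeq\h^N\q\,V^+\cp_N .
\end{aligned}
\end{equation}

Choose an \emph{initial} edge of $c$. Let $w$ be a word which assigns to every other edge of $c$ one of the letters $1$, $P=P_{N+1}$ or $e_1$. Define the complex $Y(w)$ by modifying $D_{N,\cS}$ along $c$: put $W^\pm$ at the crossings, $P_{N+1}$ on the initial edge, and the letters of $w$ on the other edges.

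The first line of \eqref{eq:rules} shows that
\begin{equation}\label{eq:allP}
Y(P\cdots P)\simeq D_{N,\cS\cup\{c\}}.
\end{equation}
In $Y(1\cdots1)$ the single line is attached only to the initial projector. It is a simple arc lying over everything it crosses. It can therefore be contracted to a small loop at that projector by second and third Reidemeister moves and by sliding over projectors. In total this removes $2N$ crossings for each upper crossing on $c$, and the resulting factors $\h^N$ cancel the factors $\h^{-N}$ in the tangles $W^+$. Hence
\begin{equation}\label{eq:all1}
Y(1\cdots1)\simeq D_{N,\cS}\ \text{ with }\Tr P_{N+1}\text{ in place of }P_N\text{ on the initial edge}.
\end{equation}

Suppose that the words $w_1$, $w_P$ and $w_e$ agree except on one edge, where they have the letters $1$, $P$ and $e_1$. By (P1), $Y(w_1)$ is a subcomplex of $Y(w_P)$. Expand the quotient into matchings. All of them except $e_1$ are killed by the projectors $1\otimes P_N$ on the two sides of the edge. Therefore
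\begin{equation}\label{eq:quot}
\ord\bigl(Y(w_P)/Y(w_1)\bigr)\ge1+\ord Y(w_e),
\end{equation}
and the long exact sequence gives
\begin{equation}\label{eq:min}
\ord Y(w_1)\ge\min\{\ord Y(w_P),\ \ord Y(w_e)\}.
\end{equation}

\subsection{The order of the correction terms}

\begin{proposition}\label{prop:key}
If $w$ contains the letter $e_1$, then $\ord Y(w)\ge2N$.
\end{proposition}

\begin{proof}
By \eqref{eq:min} and induction on the number of letters $1$, we may assume that $w$ contains only the letters $P$ and $e_1$.

\emph{Local shifts.} Write each $e_1$ as $\cp_1\cu_1$ and each projector on $c$ as $PP$. Then every crossing on $c$ has $P$ or $\cu_1$ on its left and $P$ or $\cp_1$ on its right. A \emph{run} is a maximal string of consecutive edges with the letter $e_1$. The initial edge carries a projector, so each run has an \emph{entry} crossing $PW^\pm\cp_1$, a different \emph{exit} crossing $\cu_1W^\pm P$, and possibly some \emph{inner} crossings $\cu_1W^\pm\cp_1$.

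Let $L^-=L$ be the decorated diagram in \eqref{eq:capC}. Let $L^+$ be its top-bottom flip, and let $R^\pm$ be the left-right flip of $L^\pm$. Combining \eqref{eq:rules} with \eqref{eq:capC} and its flips, we find:
\[
\begin{array}{l|ll}
&\text{lower crossing}&\text{upper crossing}\\ \hline
PW^\pm P&PV^-P&PV^+P\\[2pt]
\cu_1W^\pm\cp_1&\cu_1V^-\cp_1&\cu_NV^+\cp_N\\[2pt]
PW^\pm\cp_1&\h^NL^-&\h^{2N}\q\,L^+\\[2pt]
\cu_1W^\pm P&\h^NR^-&\q^{-1}R^+
\end{array}
\]
For example, $\cu_1W^+P\simeq\h^{-N}\q^{-1}\cu_NV^+P\simeq\q^{-1}R^+$. Since no crossing occurs twice on $c$, these equivalences can be applied simultaneously. We obtain $Y(w)\simeq\h^s\q^tZ$, where $Z$ is a decorated link diagram. Each entry contributes $N$ or $2N$ to $s$, and each exit contributes $N$ or $0$. So $s\ge2N$, and we are done by (O1), except in one case: there is exactly one run, its entry is lower and its exit is upper. In that case $s=N$, and we must show that $\ord Z\ge N$.

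\emph{The spiral.} Let $T$ be the complement of the initial projector in $Z$. By (O4) we may replace all projectors in $T$ by twists. Label the endpoints of $T$ by $1,\dots,N+1$ where $c$ leaves the initial projector and by $1',\dots,(N+1)'$ where it returns, in both cases from the top.

We determine the arcs of the B-state of $T$. Outside the run, the B-state has $N+1$ parallel strands along $c$. At $L^-$ the strands $1,\dots,N-1$ continue along $c$. The strands $N$ and $N+1$ turn into the cable of the neighboring B-circle below $c$, go once around it, and join each other. An inner crossing contributes $N-1$ parallel strands along $c$ and a closed circle, and it leaves the strands of the neighboring B-circle parallel. At $R^+$, which is the image of $L^-$ under both flips, the $N-1$ strands move to the positions $3,\dots,N+1$. The strands in the positions $1$ and $2$ join each other around a B-circle above $c$. So the arcs of the B-state join
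\[
a\text{ to }(a+2)'\quad(1\le a\le N-1),\qquad N\text{ to }N+1,\qquad 1'\text{ to }2'.
\]

Now expand all crossings of $T$. By (P2), a state gives a contractible complex unless its arcs form the identity matching, which joins $a$ to $a'$ for all $a$. For $0\le a\le N-1$ mark the boundary point just below $a$ (just above $1$ if $a=0$) and the boundary point just below $(a+2)'$. These two points lie in one region $\Omega_a$ of the B-state, and the $N$ regions $\Omega_a$ are distinct. In the identity matching, the two points are separated by the arcs starting at $a+1$ and $a+2$. By Lemma~\ref{lem:count}, a state with the identity matching has at least $N$ A-splicings. Hence $\ord Z\ge N$ by (O1) and (O2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Lemma~\ref{lem:loop} and \eqref{eq:all1} give a map $\q^{-1}D_{N,\cS}\to Y(1\cdots1)$ which is an isomorphism for $i\le2N-1$. Change the letters $1$ to $P$ one at a time. By \eqref{eq:quot} and Proposition~\ref{prop:key}, each of these inclusions has a quotient of order at least $2N+1$, so it is an isomorphism for $i\le2N-1$. By \eqref{eq:allP} the last complex is $D_{N,\cS\cup\{c\}}$.
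\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Compose the maps of Proposition~\ref{prop:circle} for all $\kappa$ circles with the map \eqref{eq:stepI}. This gives a map $\q^{-\kappa}D_N\to D_{N+1}$. After the shift by $\q^{(N+1)\kappa}$ it induces a degree preserving map $f_N\colon\tH(D_N)\to\tH(D_{N+1})$, which is an isomorphism for $i\le2N-1$.

If $i+j\le2N$ and $i\ge2N$, then $j\le0$ and $i>0$. Both groups then vanish by Theorem~\ref{thm:jbound}, which is proved independently in the next section. Finally, the range grows with $N$, so in it $\tH(D_N)$ is isomorphic to the direct limit. \qed

\section{Proof of the bounds on degrees}

\begin{proof}[Proof of Theorem~\ref{thm:jbound}]
K\'alm\'an \cite[Theorem 4 and its proof]{Ka08} showed that a $+$adequate diagram is isotopic to a Legendrian front in which every state circle has exactly two cusps. Applied to the mirror image of $D$, this presents $D$ as a front with $\kappa$ cups.

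Take the $N$-cable of this front and replace the projectors by full twists as in (O4). The result $F$ is a front with $N\kappa$ cups and $N\kappa$ B-circles. A strut of $F$ joins either two different parallel copies of one B-circle of $D$, or copies of two B-circles which are joined by a strut of $D$. So $F$ is B-adequate. By Lemma~\ref{lem:front}, the only homology of $\q^{N\kappa}F$ with $j\le0$ is $\ZZ$ in bi-degree $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inad}]
Choose a crossing whose strut has both ends on one B-circle. Write $D_N$ as the union of the tangle $\XX$ at this crossing and the complementary tangle $T$. By (O4) we may replace all projectors in $T$ by twists, keeping the four projectors of $\XX$.

The endpoints of $T$ form four groups of $N$ points, which we call NW, NE, SW and SE. By (P2), a state of $T$ gives a contractible complex if one of its arcs has both ends in one group. Consider a matching without such arcs. It cannot contain both an arc from NE to SW and an arc from NW to SE. Counting endpoints shows that it has equally many arcs of these two kinds, hence none. It is therefore one of the matchings $\nu_k$, $0\le k\le N$, where $\nu_k$ has $k$ arcs from NW to NE, $k$ arcs from SW to SE, $N-k$ arcs from NE to SE, and $N-k$ arcs from NW to SW.

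The B-splicing of the chosen crossing joins NW to NE and SW to SE, and its two arcs lie on one circle. So the arcs of the B-state of $T$ form $\nu_0$. Let $\Omega_0$ be the middle region of $\nu_0$. For $1\le s\le N-1$ let $\Omega_s$ and $\Omega_{-s}$ be the eastern and western regions separated from $\Omega_0$ by $s$ arcs. Each of these regions meets the boundary in two intervals, and we mark a point in each interval. Then $n_{\Omega_s}(\nu_k)=2\max\{k-|s|,0\}$. By Lemma~\ref{lem:count}, the number $d$ of A-splicings in a state with the matching $\nu_k$ satisfies
\[
d\ \ge\ \sum_{|s|<k}(k-|s|)=k^2 .
\]
On the other hand, the arcs from NE to SE are $N-k$ nested caps attached to $\XX$. By \eqref{eq:capD} and (O1), the contribution of this state has order at least
\[
d+N^2-k^2\ \ge\ N^2 .
\]
Thus $\ord D_N\ge N^2$ by (O2).

If $D$ has only one crossing, then $T=\nu_0$, and \eqref{eq:capD} with $k=0$ gives $D_N\simeq\h^{N^2}\q^NU_N$. This has homology in degree $i=N^2$, because $\tH_{0,0}(U_N)=\ZZ$.
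\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
The crossing $\sigma_a^{-1}$ is a quarter-turn rotation of $\sigma_a$. Hence any diagram $D$ is planar isotopic to a front, say with $n$ cups. By (O4) and Lemma~\ref{lem:front}(a), $\tH(D_N)$ is supported in $j\ge-N(n-\kappa)$. It is also supported in $i\ge\epsilon N^2$, where $\epsilon=1$ if $D$ is B-inadequate and $\epsilon=0$ otherwise. So the lowest power of $q$ in $\widetilde J_N$ is at least $\epsilon N^2-O(N)$.

By \eqref{eq:euler}, the lowest power of $q$ in $J_{N,D}$ is at least $(\epsilon-\frac12\chi)N^2-O(N)$. The same argument for the mirror image shows that the highest power is at most $(\frac12\chi-\epsilon')N^2+O(N)$, where $\epsilon'=0$ if $D$ is A-adequate and $\epsilon'=1$ otherwise. Hence $jd_K\le2(\chi-\epsilon-\epsilon')$. Now take $D$ with $\chi=c(K)$.
\end{proof}

\section{Proof of optimality of the stable range}

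\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:unknot}, $\tH_{2N,2}(U_N)=0$ and $\tH_{2N,2}(U_{N+1})=\ZZ$.

The closure $D$ of $\sigma_1^2\sigma_2^2$ is a B-adequate diagram of a connected sum of two Hopf links. Up to a sign and a power of $q$, its colored Jones polynomial is $[(N+1)^2]^2/[N+1]$, where $[m]=(q^m-q^{-m})/(q-q^{-1})$. By Theorem~\ref{thm:jbound} the series $\widetilde J_N$ starts with $1$, so
\[
\widetilde J_N(q)=\frac{\bigl(1-q^{2(N+1)^2}\bigr)^2}{(1-q^2)(1-q^{2N+2})}.
\]
The coefficient of $q^{2N+2}$ is $2$ in $\widetilde J_N$ and $1$ in $\widetilde J_{N+1}$.

Put $r_{i,j}(N)=\rk\tH_{i,j}(D_N)$ and consider the bi-degrees with $i+j=2N+2$. Those with $j\le0$ carry no homology by Theorem~\ref{thm:jbound}. Those with $j\ge3$ contribute equally for the colors $N$ and $N+1$ by Theorem~\ref{thm:main}. Hence
\[
1=\bigl(r_{2N,2}(N)-r_{2N,2}(N+1)\bigr)-\bigl(r_{2N+1,1}(N)-r_{2N+1,1}(N+1)\bigr).
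\]
By Theorem~\ref{thm:main}, $r_{2N+1,1}(N+1)=\rk H^\infty_{2N+1,1}$. According to \cite[Corollary 2.7]{Ro14b}, the closure of a braid which is a word in the $\sigma_a$, each of them occurring, has the same rational tail homology as the unknot. So this rank is zero by \eqref{eq:unknot}. We conclude that
\[
r_{2N,2}(N)-r_{2N,2}(N+1)=1+r_{2N+1,1}(N)\ge1 . \qedhere
\]
\end{proof}

\end{document}
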